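\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lF}{\underline{F}}
\newcommand{\uF}{\overline{F}}
\newcommand{\Ls}{L^{\sharp}}
\newcommand{\Uf}{U^{\flat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{BSDEs with singular monotone generator\\ and two irregular barriers}
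\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study BSDEs reflected at two measurable barriers, with data in $\LL^p$, $p\ge1$. The generator is monotone in $y$ and Lipschitz in $z$ (and sublinear in $z$ if $p=1$), but need not be continuous in $y$ or integrable in time for fixed $y$. We find necessary and sufficient conditions for solvability, both for all data and for given data. Under the generalized Mokobodzki condition alone there is a unique relaxed solution, reflected at two explicit effective barriers, and it is the limit of the natural approximations. We also show that the control variable of the penalization scheme converges at the endpoint moment $p>1$, while convergence in $\LL^2(0,T)$ can fail.
\end{abstract}

\noindent{\em Key words:} Reflected backward stochastic differential equation, singular generator, Mokobodzki condition, penalization.

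\section{Introduction}\label{sec1}

The theory of nonlinear BSDEs began with \cite{PP}. Reflection at one continuous barrier was added in \cite{EKPPQ} and at two in \cite{CK}, with optimal stopping and Dynkin games as the main applications. Peng and Xu \cite{PX} found a formulation that makes sense for barriers which are only measurable. This paper asks exactly which monotone generators can be allowed in that formulation.

Let $B$ be a $d$-dimensional Brownian motion and $\{\cF_t\}$ its augmented filtration. The data are a terminal value $\xi$, a generator $f$, a c\`adl\`ag adapted process $V$ of finite variation and progressively measurable barriers $L,U$ with values in $[-\infty,\infty]$. A solution of RBSDE$(\xi,f+dV,L,U)$ is a triple $(Y,Z,R)$, with $R$ of finite variation, such that
\begin{equation}\label{rbsde}
\left\{
\begin{array}{l}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^TdV_s+\int_t^TdR_s-\int_t^TZ_s\,dB_s,\quad t\in[0,T],\medskip\\
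L\le Y\le U\quad\mbox{a.e.},\medskip\\
\int_0^T(Y_{t-}-\hat L_{t-})\,dR^+_t=\int_0^T(\check U_{t-}-Y_{t-})\,dR^-_t=0
\end{array}
\right.
\end{equation}
whenever $\hat L,\check U$ are c\`adl\`ag, adapted and $L\le\hat L\le Y\le\check U\le U$ a.e. Here $R=R^+-R^-$ is the Jordan decomposition and ``a.e.'' refers to $dt\otimes P$. Klimsiak \cite{K} studied (\ref{rbsde}) under the following hypotheses. We keep his labels; the spaces are defined in Section \ref{sec2}.
\begin{enumerate}
\item[(H2)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for some $\lambda\ge0$.
\item[(H3)] $y\mapsto f(t,y,z)-\mu y$ is nonincreasing for some $\mu\ge0$.
\item[(H4)] $y\mapsto f(t,y,z)$ is continuous.
\item[(H5)] $\int_0^T\sup_{|y|\le r}|f(t,y,0)-f(t,0,0)|\,dt<\infty$ a.s. for every $r>0$.
\item[(H8)] There is $X\in\cH^p$ with $L\le X\le U$ a.e. and $E(\int_0^T|f(t,X_t,0)|\,dt)^p<\infty$.
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$ for some $\gamma\ge0$, $\alpha\in(0,1)$ and a progressively measurable $g\ge0$ with $E\int_0^Tg_t\,dt<\infty$.
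\end{enumerate}
His main result \cite[Theorems 6.5 and 6.6]{K} is as follows. Suppose that $\xi$, $|V|_T$ and $\int_0^T|f(t,0,0)|\,dt$ are in $\LL^p$, that (H2)--(H5) hold, and that (Z) holds if $p=1$. Then (\ref{rbsde}) has an $\LL^p$ solution if and only if the generalized Mokobodzki condition (H8) is satisfied. If $p>1$, the penalized solutions $(Y^n,Z^n)$ satisfy $Y^n_t\to Y_t$ and
\begin{equation}\label{zconv}
E\Big(\int_0^T|Z^n_t-Z_t|^q\,dt\Big)^{r/q}\to0
\end{equation}
for $1\le q<2$ and $1\le r<p$. For $p=1$ a localized version of (\ref{zconv}) is obtained.

Related work falls into three groups. The first concerns the barriers: optional barriers are treated in \cite{GIOQ,KRS}, predictable obstacles in \cite{EHR}, and the Mokobodzki condition is weakened in \cite{KR1}, removed in \cite{KR2} and characterized in \cite{KR3}. The second relaxes the Lipschitz and monotonicity assumptions, see for instance \cite{Fan,ZLHF}. The generators in both groups are continuous in $y$ and obey a bound of type (H5), at least between the barriers. Indeed, it is suggested in \cite{K} that (H5) cannot be improved, and in \cite{KR1,KR2} it is regarded as no growth restriction at all. The third group deals with particular singular generators, such as subdifferentials of a fixed convex function \cite{PR,MR} and coefficients that are not integrable near $T$ \cite{JR}. In the latter case a solution may fail to exist.

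We drop (H4), (H5) and the integrability of $f(\cdot,0,0)$. Put
\[
\Ls_t=\lim_{\eps\downarrow0}\,\operatorname*{ess\,sup}_{s\in(t-\eps,t)}L_s,\qquad
\Uf_t=\lim_{\eps\downarrow0}\,\operatorname*{ess\,inf}_{s\in(t-\eps,t)}U_s,\qquad t\in(0,T].
\]
The exact substitute for (H5) turns out to be one-sided in time.
\begin{enumerate}
\item[(H5$'$)] Almost surely, for every $t\in(0,T]$ and every $y\in(\Ls_t,\Uf_t)$ there is $\eps\in(0,t)$ such that $\int_{t-\eps}^t|f(s,y,0)|\,ds<\infty$.
\end{enumerate}
Our main result, Theorem \ref{main}, says that for continuous $f$ equation (\ref{rbsde}) has an $\LL^p$ solution for all $\LL^p$ data $\xi,V$ if and only if (H8) and (H5$'$) hold. It also gives the exact substitute for continuity. Condition (H5$'$) is strictly weaker than (H5), so the result is of interest even without barriers. For a fixed pair $(\xi,V)$ we prove, with no growth condition, that a solution exists if and only if (H8) holds and there are a subsolution and a supersolution. That criterion is not explicit, but it cannot be replaced by a bound on the size of $f$. Indeed, for $d=1$ and $b>1$ the ordinary BSDE with generator $-(|B_t|\wedge1)^{-a}|y|^{b-1}y$ is solvable for every $\xi\in\LL^p$ exactly when $a<1$ or $a\ge b+1$. Finally, we prove (\ref{zconv}) for $r=p$ if $p>1$, and for all $r<1$ without localization if $p=1$, and we show that it fails for $q=2$.

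These results rest on a theorem in which monotonicity is the only structural assumption in $y$. We merge $f,L,U$ into one generator with values in $[-\infty,\infty]$ and attach to it two effective barriers $\ell\ge\Ls$ and $u\le\Uf$. The problem reflected at $\ell$ and $u$ is always well posed under (H8), and penalization always converges to its solution. Equation (\ref{rbsde}) is solvable when the additional reflection does not act.

Several ideas come from earlier work. Passing to the limit in truncations of a problem that may have no solution is the method of reduced measures of Brezis, Marcus and Ponce \cite{BMP}. For linear elliptic equations with Borel potentials, the resulting defect measure and its link with the Hopf lemma appear in Orsina and Ponce \cite{OP}. Our Proposition \ref{closure} plays the role of the monotone limit theorems of \cite{Peng,PX,K}, and its third step uses the device of Boccardo and Murat \cite{BM}. Minimality conditions written with left envelopes of the barriers are used in \cite{GIOQ,KRS}; see also \cite{EHR}.

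Section \ref{sec2} contains notation and two lemmas on semimartingales. Relaxed solutions are introduced in Section \ref{sec3} and constructed in Section \ref{sec4}. Section \ref{sec5} returns to (\ref{rbsde}), and Section \ref{sec6} gives the examples.

\section{Preliminary results}\label{sec2}

We fix $p\ge1$ and put $I_p=(0,p]$ if $p>1$ and $I_1=(0,1)$. All processes are progressively measurable and indexed by $[0,T]$. We write $\int_a^b=\int_{(a,b]}$, $X^*_t=\sup_{s\le t}|X_s|$, $X_-=(X_{t-})$, $T_k(x)=(-k)\vee(x\wedge k)$ and $\LL^p=\LL^p(\cF_T)$.

Let $\cD$ be the set of c\`adl\`ag processes. If $p>1$ then $\DD^p$ consists of those $X\in\cD$ with $X^*_T\in\LL^p$, and $\DD^1$ consists of those of class (D). Let $\cV$ be the set of $A\in\cD$ of finite variation with $A_0=0$. We denote by $|A|$ the variation of $A$ and by $A^c$ its continuous part, and we write $A\in\cV^p$ if $|A|_T\in\LL^p$. Let $M$ be the set of $\R^d$-valued $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s., and $M^r$ the set of those with $E(\int_0^T|Z_t|^2dt)^{r/2}<\infty$. We put $\MM^p=\bigcap_{r\in I_p}M^r$, and write $h\in\LL^{1,p}$ if $\int_0^T|h_t|\,dt\in\LL^p$. Terminal values are always taken from $\LL^p$, and $V$ is always in $\cV^p$.

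The filtration is Brownian, so optional processes are predictable and every semimartingale has a unique representation $dX=-dC+H\,dB$ with $C\in\cV$, $H\in M$. We write $X\in\cH^p$ if $X\in\DD^p$ and $C\in\cV^p$. If $X\in\DD^1$ then $jP(X^*_T>j)\le\sup_\tau E|X_\tau|$. Hence for every $p$ the elements of $\DD^p$ satisfy $E(X^*_T)^r<\infty$ for $r\in I_p$. By the Burkholder--Davis--Gundy (BDG) inequality, $X\in\cH^p$ implies $H\in\MM^p$. Expectations of inequalities containing a stochastic integral are taken after the usual localization, which we do not repeat.

Hypothesis (Z) is assumed whenever $p=1$, and only then. We may take $g\ge1$. Put
\[
\rho(t,y,z)=\lambda|z|\ \mbox{ if }p>1,\qquad
\rho(t,y,z)=\min\{\lambda|z|,\gamma(g_t+|y|+|z|)^\alpha\}\ \mbox{ if }p=1.
\]
Then $\rho$ is Lipschitz in $(y,z)$ and bounds $|f(t,y,z)-f(t,y,0)|$. Suppose that $|Y^n|\le W$ for some $W\in\DD^p$ and that $\{Z^n\}$ is bounded in $M^r$ for each $r\in I_p$. By H\"older's inequality,
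\begin{equation}\label{rho}
\{\rho(\cdot,Y^n,Z^n)\}\mbox{ is bounded in }\LL^{1,p}\mbox{ and in }\LL^\kappa(dt\otimes P)\mbox{ for some }\kappa>1.
\end{equation}
One can take $\kappa=p\wedge2$ if $p>1$, and any $\kappa\in(1,1/\alpha)$ if $p=1$.

\begin{lemma}\label{tanaka}
Let $dD=-dA+H\,dB$ with $A\in\cV$, $H\in M$.
\begin{enumerate}
\item[\rm(i)] If $\eta$ is predictable, $|\eta|\le1$ and $\eta D_-=|D_-|$, then $|D|-\int_0^\cdot\eta\,dD$ is increasing. So is $D^+-\int_0^\cdot\one_{\{D_->0\}}\,dD$.
\item[\rm(ii)] If $D\ge0$, then $H=0$ a.e. on $\{D=0\}$ and $\one_{\{D_-=0\}}\,dA\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta^{\pm}$ be the sign of $D_-$, with value $\pm1$ on $\{D_-=0\}$. By the Meyer--Tanaka formula \cite[Chapter IV, Section 7]{Protter} for $D$ and $-D$, the processes $N^\pm=|D|-\int\eta^\pm dD$ are increasing. With $\theta=(1+\eta)/2$ we have $d|D|-\eta\,dD=\theta\,dN^++(1-\theta)\,dN^-$. The claim about $D^+$ is the case $\eta=\eta^-$. If $D\ge0$, it says that $\int\one_{\{D_-=0\}}dD$ is increasing, which gives (ii).
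\end{proof}

The next lemma isolates the two-step argument used for $\LL^1$ uniqueness in \cite{BDHPS}.

\begin{lemma}\label{maxpr}
Let $D$ be as in Lemma \ref{tanaka}, with $D^+$ of class {\rm(D)} and $D_T\le0$. Suppose that for some $c\ge0$, $\kappa>1$ and nonnegative $\zeta\in\LL^\kappa(dt\otimes P)$,
\[
\one_{\{D_{t-}>0\}}\,dA_t\le\min\{c|H_t|,\zeta_t\}\,dt.
\]
Then $D\le0$.
\end{lemma}

\begin{proof}
Lemma \ref{tanaka} gives $D^+_t\le E(\int_0^T\zeta_s\,ds\,|\,\cF_t)$, so $\sup_tD_t^+\in\LL^\kappa$ by Doob's inequality. Let $\theta=c\one_{\{H\ne0\}}H/|H|$, and let $Q$ be the Girsanov measure under which $\tilde B=B-\int\theta\,dt$ is a Brownian motion. Then $dD^+\ge\one_{\{D_->0\}}H\,d\tilde B$. Since $dQ/dP$ has all moments, $\sup_tD^+_t$ is $Q$-integrable. Thus $D^+$ is a $Q$-submartingale with terminal value $0$.
\end{proof}

The only existence result we borrow is the following. It is obtained by applying \cite[Theorems 4.2 and 6.3]{BDHPS} to the equation for $Y+V$.

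\begin{proposition}\label{lip}
Let $G$ be a real generator, uniformly Lipschitz in $(y,z)$, with $G(\cdot,0,0)\in\LL^{1,p}$ and satisfying {\rm(Z)} if $p=1$. Then there is $(Y,Z)\in\DD^p\times\MM^p$ such that $Y_T=\xi$ and $dY=-G(t,Y,Z)\,dt-dV+Z\,dB$.
\end{proposition}

\section{Relaxed solutions: a priori estimates and uniqueness}\label{sec3}

An {\em extended generator} is a function $F:\Omega\times[0,T]\times\R\times\R^d\to[-\infty,\infty]$ that is measurable for the product of the progressive and Borel $\sigma$-fields and satisfies (H2), (H3), and (Z) if $p=1$. For infinite values, $|a-b|\le c$ is read as $b-c\le a\le b+c$. We call $\lambda,\mu,\gamma,\alpha,g$ the parameters of $F$. Put
\[
\lF(t,y,z)=\lim_{y'\downarrow y}F(t,y',z),\qquad \uF(t,y,z)=\lim_{y'\uparrow y}F(t,y',z),
\]
\[
m(t,y)=\lF^+(t,y,0)+\uF{}^-(t,y,0),
\]
where the superscripts denote positive and negative parts. Then $\lF\le F\le\uF$, and both are extended generators with the same parameters. The number $m(t,y)$ is the distance from $0$ to $[\lF(t,y,0),\uF(t,y,0)]$. The {\em effective barriers} of $F$ are defined for $t\in(0,T]$ by
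\begin{align*}
\ell_t&=\inf\Big\{y\in\R:\int_{t-\eps}^tF^+(s,y,0)\,ds<\infty\mbox{ for some }\eps\in(0,t)\Big\},\\
u_t&=\sup\Big\{y\in\R:\int_{t-\eps}^tF^-(s,y,0)\,ds<\infty\mbox{ for some }\eps\in(0,t)\Big\}.
\end{align*}
They are predictable, because $y$ and $t_0=t-\eps$ may be taken rational and $t\mapsto\int_{t_0}^tF^\pm(s,y,0)\,ds$ is adapted and left-continuous. The Mokobodzki condition takes the following form.
\begin{enumerate}
\item[(GM)] There is $X\in\cH^p$ such that $m(\cdot,X)\in\LL^{1,p}$.
\end{enumerate}

\begin{definition}
A triple $(Y,Z,\Gamma)\in\DD^p\times M\times\cV$ is a {\em relaxed solution} for the data $(\xi,F,V)$ if
\begin{enumerate}
\item[(a)] $Y_t=\xi+\int_t^TdV_s+\int_t^Td\Gamma_s-\int_t^TZ_s\,dB_s$, $t\in[0,T]$,
\item[(b)] $\int_0^Tm(t,Y_t)\,dt<\infty$ a.s.,
\item[(c)] $d\Gamma_t\le\uF(t,Y_t,Z_t)\,dt$ on $\{Y_->\ell\}$, and $d\Gamma_t\ge\lF(t,Y_t,Z_t)\,dt$ on $\{Y_-<u\}$.
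\end{enumerate}
\end{definition}

The inequalities in (c) are pathwise inequalities between measures. Their right-hand sides may be infinite, but they are well defined by (b) and (H2).

\begin{remark}\label{reduce}
The substitution $\tilde Y=e^{\mu t}Y$, $\tilde Z=e^{\mu t}Z$, $d\tilde V=e^{\mu t}dV$, $d\tilde\Gamma=e^{\mu t}(d\Gamma-\mu Y\,dt)$,
\[
\tilde F(t,y,z)=e^{\mu t}F(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y
\]
multiplies the barriers by $e^{\mu t}$ and preserves our definitions and hypotheses, with other constants. So in the proofs of this section and the next we take $\mu=0$. Also, $(-Y,-Z,-\Gamma)$ is a relaxed solution for $-\xi$, $-F(t,-y,-z)$, $-V$. Hence every one-sided statement has a mirror image, which we use freely.
\end{remark}

\begin{lemma}\label{onesided}
Let $X\in\cD$ and let $\sigma\le\tau$ be stopping times with $\int_\sigma^\tau\lF^+(t,X_t,0)\,dt<\infty$. Then $X_-\ge\ell$ on $(\sigma,\tau]$. If $\mu=0$, every relaxed solution satisfies on $(\sigma,\tau]$
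\[
\one_{\{Y_{t-}>X_{t-}\}}\,d\Gamma_t\le\one_{\{Y_t>X_t\}}\uF(t,Y_t,Z_t)\,dt\le\big(\lF^+(t,X_t,0)+\rho(t,X_t,Z_t)\big)\,dt.
\]
\end{lemma}

\begin{proof}
If $y>X_{t-}$, then $y>X_s$ for $s<t$ close to $t$, and there $F^+(s,y,0)\le\lF^+(s,X_s,0)$. Hence $y\ge\ell_t$. Now apply (c), and note that $\uF(t,y,z)\le\lF(t,x,z)$ for $y>x$.
\end{proof}

In particular, every relaxed solution satisfies $\ell\le Y_-\le u$.

\begin{proposition}\label{apriori}
Fix $V$, the parameters, $X\in\cH^p$, a nonnegative $k\in\LL^{1,p}$ and $\bar\xi\in\LL^p$. Consider all relaxed solutions for data $(\xi,F,V)$ with $|\xi|\le\bar\xi$ and $m(\cdot,X)\le k$. Then
\begin{enumerate}
\item[\rm(i)] there is a single $W\in\DD^p$ such that $|Y|\le W$ for all of them,
\item[\rm(ii)] for each $r\in I_p$ the variables $(\int_0^T|Z_t|^2dt)^{r/2}$ are uniformly integrable,
\item[\rm(iii)] the variables $|\Gamma|_T+\int_0^Tm(t,Y_t)\,dt$ are bounded in $\LL^p$.
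\end{enumerate}
\end{proposition}

\begin{proof}
Write $dX=-dC+H\,dB$, $D=Y-X$ and $G(t,z)=k_t+\rho(t,X_t,z)$. By Lemma \ref{onesided},
\begin{equation}\label{sign}
d\Gamma_t\le G(t,Z_t)\,dt\ \mbox{ on }\{D_->0\},\qquad d\Gamma_t\ge-G(t,Z_t)\,dt\ \mbox{ on }\{D_-<0\}.
\end{equation}

Step 1. Put $A_t=|V|_t+|C|_t+\int_0^t(k_s+\lambda|H_s|)\,ds$. For stopping times $\sigma\le\tau$ let
\[
Q=\int_\sigma^\tau|Z_t-H_t|^2dt,\qquad J=\one_{\{\sigma<\tau\}}(D^*_{\tau-}+A_{\tau-}).
\]
It\^o's formula for $D^2$ on $[\sigma,\tau)$ and (\ref{sign}) give
\[
Q\le J^2+2\lambda\sqrt T\,JQ^{1/2}-2\int_\sigma^\tau D_t(Z_t-H_t)\,dB_t.
\]
By the BDG and Young inequalities, $EQ^{r/2}\le cEJ^r+\frac12EQ^{r/2}$ for every $r>0$, with $c=c(r,\lambda,T)$. Stopping first so that $Q$ is bounded, we obtain
\begin{equation}\label{zest}
EQ^{r/2}\le2cEJ^r.
\end{equation}
In particular $Z\in\MM^p$.

Step 2. By Proposition \ref{lip} there is $(W,Z')\in\DD^p\times\MM^p$ with
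\[
W_T=\bar\xi+|X_T|,\qquad dW=-G(t,Z')\,dt-d|V|-d|C|+Z'\,dB.
\]
As $G\ge0$, we have $W_t\ge E(|X_T|+\int_t^Td|C|\,|\,\cF_t)\ge|X_t|$. So by (\ref{sign}), on $\{Y_->W_-\}$,
\[
dV+d\Gamma-G(t,Z')\,dt-d|V|-d|C|\le(G(t,Z)-G(t,Z'))\,dt\le\min\{c'|Z-Z'|,\rho(t,X,Z)\}\,dt,
\]
where $c'$ is the Lipschitz constant of $\rho$. Lemma \ref{maxpr} and (\ref{rho}) give $Y\le W$. In the same way $-Y\le W$, which proves (i).

Step 3. Let $\Theta=W^*+X^*+A$. By (\ref{zest}), the processes $Z$ are bounded in $M^r$ for $r\in I_p$. This proves (ii), except when $r=p>1$. In that case let $\tau_j=\inf\{t:\Theta_t>j\}\wedge T$. By (\ref{zest}),
\[
E\Big(\int_0^{\tau_j}|Z-H|^2dt\Big)^{p}\le cj^{2p},\qquad
E\Big(\int_{\tau_j}^T|Z-H|^2dt\Big)^{p/2}\le cE\,\Theta_T^p\one_{\{\Theta_T>j\}},
\]
with a new constant $c$. The last bound tends to $0$ as $j\to\infty$, and (ii) follows.

Step 4. Let $\eta$ be the sign of $D_-$ on $\{D_-\neq0\}$ and a predictable version of $-d\Gamma/d|\Gamma|$ on $\{D_-=0\}$. By (\ref{sign}), $-\eta\,d\Gamma\ge d|\Gamma|-2G(t,Z)\,dt$. Lemma \ref{tanaka} now gives
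\[
|\Gamma|_t\le|D_t|+|V|_t+|C|_t+2\int_0^tG(s,Z_s)\,ds-\int_0^t\eta_s(Z_s-H_s)\,dB_s.
\]
This bounds $|\Gamma|_T$ in $\LL^p$, by (\ref{rho}) and the BDG inequality if $p>1$, and by taking expectations if $p=1$. Where $Y\ge X$ we have $\lF^+(t,Y_t,0)\le k_t$. Where $Y_-<X_-$ we have $Y_-<u$, so $\lF^+(t,Y_t,Z_t)\,dt\le d|\Gamma|_t$ there by (c). Together with the mirror inequalities this yields
\[
\int_0^Tm(t,Y_t)\,dt\le2|\Gamma|_T+2\int_0^T(k_t+\rho(t,Y_t,Z_t))\,dt,
\]
and (iii) follows.
\end{proof}

\begin{proposition}\label{compare}
For $i=1,2$ let $F^i$ satisfy {\rm(GM)} and let $(Y^i,Z^i,\Gamma^i)$ be a relaxed solution for $(\xi^i,F^i,V^i)$. If $\xi^1\le\xi^2$, $F^1\le F^2$ and $dV^1\le dV^2$, then $Y^1\le Y^2$. In particular, under {\rm(GM)} there is at most one relaxed solution.
\end{proposition}

\begin{proof}
We may use common parameters, and $Z^i\in\MM^p$ by Proposition \ref{apriori}. Since $F^1\le F^2$, property (b) and Lemma \ref{onesided} give $Y^2_-\ge\ell^1$ and $Y^1_-\le u^2$. Put $S=(Y^1+Y^2)/2$. On $\{Y^1_->Y^2_-\}$, (c) gives
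\[
d\Gamma^1\le F^1(t,S,Z^1)\,dt,\qquad d\Gamma^2\ge F^2(t,S,Z^2)\,dt\ge F^1(t,S,Z^2)\,dt.
\]
The right-hand sides are finite measures, because $-m^1(t,Y^1)\le F^1(t,S,0)\le m^2(t,Y^2)$ a.e. on this set. Hence on this set
\[
d\Gamma^1-d\Gamma^2\le\min\{\lambda|Z^1-Z^2|,\ \rho(t,S,Z^1)+\rho(t,S,Z^2)\}\,dt,
\]
and Lemma \ref{maxpr} applies to $Y^1-Y^2$.
\end{proof}

\section{Existence and approximation of relaxed solutions}\label{sec4}

For extended generators $F_n,F$ with common parameters we write $F_n\Rightarrow F$ if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\lF\le\liminf_nF_n\le\limsup_nF_n\le\uF$ everywhere.
\item[(A2)] $F_n^\pm(t,y,0)\le F^\pm(t,y,0)+h_t+c|y|$ for some $c\ge0$ and nonnegative $h\in\LL^{1,p}$ independent of $n$.
\end{enumerate}
Let $m_n$ correspond to $F_n$. By (A2),
\begin{equation}\label{mn}
m_n(t,y)\le m(t,y)+2h_t+2c|y|,
\end{equation}
so (GM) passes from $F$ to $F_n$. If $(y_n,z_n)\to(y,z)$, then
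\begin{equation}\label{graph}
\limsup_n\uF_n(t,y_n,z_n)\le\uF(t,y,z),\qquad m(t,y)\le\liminf_nm_n(t,y_n).
\end{equation}
Indeed, by (A1) the upper limit is at most $\limsup_nF_n(t,y-\eps,z)\le F(t,y-2\eps,z)$ for every $\eps>0$. The second inequality follows from the first and its mirror image.

The next proposition is the main step of the paper.

\begin{proposition}\label{closure}
Let $F$ satisfy {\rm(GM)}, $F_n\Rightarrow F$, $\xi_n\to\xi$ a.s. and $\sup_n|\xi_n|\in\LL^p$. Let $(Y^n,Z^n,\Gamma^n)$ be relaxed solutions for $(\xi_n,F_n,V)$. Suppose that a.s. the limit $Y^\infty_t=\lim_nY^n_t$ exists for all $t$. Then there is a relaxed solution $(Y,Z,\Gamma)$ for $(\xi,F,V)$ with $Y$ indistinguishable from $Y^\infty$, and $Z^n\to Z$ in measure $dt\otimes P$.
\end{proposition}

\begin{proof}
Let $X$ be given by (GM), $dX=-dC+H\,dB$, and put $k=m(\cdot,X)+2h+2c|X|$. By (\ref{mn}), Proposition \ref{apriori} applies to the whole sequence. In particular $|Y^n|\le W$.

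Step 1. We construct a triple satisfying (a) and (b). By Lemmas \ref{tanaka} and \ref{onesided}, the processes
\[
S^{n,\pm}_t=(Y^n_t-X_t)^\pm+|V|_t+|C|_t+\int_0^t\big(k_s+\rho(s,X_s,Z^n_s)\big)\,ds
\]
are submartingales. By (\ref{rho}), a subsequence of $\rho(\cdot,X,Z^n)$ converges weakly in $\LL^\kappa(dt\otimes P)$ to some $\zeta$. Define $S^{\infty,\pm}$ by the same formula, with $Y^\infty$ and $\zeta$. Along the subsequence, $S^{n,\pm}_t\to S_t^{\infty,\pm}$ weakly in $\LL^1$ for each $t$. So $S^{\infty,\pm}$ are submartingales.

For $t<T$ let $S^{(\pm)}_t$ be their right limits along the rationals, and let $S^{(\pm)}_T=S_T^{\infty,\pm}$. These are c\`adl\`ag submartingales, and $S^{(\pm)}_t=S_t^{\infty,\pm}$ a.s. at every continuity point of $t\mapsto ES^{\infty,\pm}_t$ (see \cite[Chapter II, Section 2]{RY}). They are of class (D) because $|Y^\infty|\le W$. Put $Y=X+S^{(+)}-S^{(-)}$. Then $|Y|\le W$, $Y_T=\xi$ and $Y^n\to Y$ a.e. By the Doob--Meyer theorem, (a) holds with some $\Gamma\in\cV^1$ and $Z\in M$. By (\ref{graph}), Fatou's lemma and Proposition \ref{apriori}(iii), $m(\cdot,Y)\in\LL^{1,p}$.

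Step 2. We show that $Y=Y^\infty$. Put $D^n=Y^n-Y$ and $k'=m(\cdot,Y)+2h+2c|Y|$. Lemma \ref{onesided} now applies to $F_n$ with $Y$ in the role of $X$. Hence
\[
|D^n_t|+|\Gamma|_t+\int_0^t\big(k'_s+\rho(s,Y_s,Z^n_s)\big)\,ds
\]
is a submartingale. Let $\tau\le T$ be a stopping time and $\tau_v=(\tau+v)\wedge T$. Optional sampling between $\tau$ and $\tau_v$, averaged over $v\in(0,\eps)$, gives
\[
E|D^n_\tau|\le\frac1\eps E\int_0^T|D^n_t|\,dt+E|\xi_n-\xi|+E\int_\tau^{\tau_\eps}d|\Gamma|_t+E\int_\tau^{\tau_\eps}\big(k'_t+\rho(t,Y_t,Z^n_t)\big)\,dt.
\]
The first two terms tend to $0$ as $n\to\infty$. The last two tend to $0$ as $\eps\to0$, uniformly in $n$ by (\ref{rho}). So $Y^\infty_\tau=Y_\tau$ a.s. Both processes are optional, and by the section theorem they are indistinguishable. Thus a.s. $D^n_t\to0$ for all $t$.

Step 3. Let $\phi(x)=(x^2+\eps^2)^{1/2}$. Then $\phi$ is convex, $|\phi'|\le1$, and $\phi''\ge1/(3\eps)$ on $[-\eps,\eps]$. By It\^o's formula for $\phi(D^n)$,
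\[
\frac1{6\eps}E\int_0^T\one_{\{|D^n_t|\le\eps\}}|Z^n_t-Z_t|^2dt\le E|\xi_n-\xi|+E|\Gamma^n|_T+E|\Gamma|_T.
\]
The right-hand side is bounded and does not depend on $\eps$. Since $D^n\to0$, it follows that $Z^n\to Z$ in measure. In particular $Z\in\MM^p$. For the rest of the proof we pass to a subsequence along which $Z^n\to Z$ a.e.

Step 4. We prove the first inequality in (c); the second is its mirror image. For rational $t_0\in[0,T)$, rational $\delta>0$ and $j\in\mathbb N$ put
\[
\sigma=\inf\Big\{t>t_0:\int_{t_0}^tF^+(s,Y_s-\delta,0)\,ds>j\Big\}\wedge T.
\]
This is a stopping time, and $\int_{t_0}^\sigma F^+(s,Y_s-\delta,0)\,ds\le j$ by monotone convergence. The countably many intervals $(t_0,\sigma]$ cover $\{Y_->\ell\}$. Indeed, if $\ell_t<y<Y_{t-}$, we can choose $\delta$ and $t_0<t$ so that $Y-\delta\ge y$ on $(t_0,t)$ and $F^+(\cdot,y,0)$ is integrable there. Then $\sigma\ge t$ for large $j$. So it is enough to work on one such interval.

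Put $b^n_t=\one_{\{D^n_t>-\delta\}}\uF_n(t,Y^n_t,Z^n_t)$. By (A2) and Lemma \ref{onesided} with $X=Y-\delta$, on $(t_0,\sigma]$ we have
\begin{equation}\label{bn}
\one_{\{D^n_{t-}>-\delta\}}\,d\Gamma^n_t\le b^n_t\,dt,
\end{equation}
\[
b^n_t\le F^+(t,Y_t-\delta,0)+h_t+c|Y_t-\delta|+\rho(t,Y_t-\delta,Z^n_t).
\]
By (\ref{rho}), the last bound is uniformly integrable on $(t_0,\sigma]$ with respect to $dt\otimes P$. By (\ref{graph}), $\limsup_nb^n\le\uF(\cdot,Y,Z)$ a.e.

Let $\psi(x)=(x+\delta)^+$. We have $D^n_{t-}=D^n_t+\Delta\Gamma^n_t-\Delta\Gamma_t$. For $t\in(t_0,\sigma]$, either $\psi(D^n_{t-})=0$ or, by (\ref{bn}), $\Delta\Gamma^n_t\le0$. In both cases $\psi(D^n_{t-})\le\psi(D^n_t-\Delta\Gamma_t)$. Take stopping times $t_0\le\tau_1\le\tau_2\le\sigma$ and apply the Meyer--Tanaka formula to $\psi(D^n)$, separating the continuous part from the jumps and dropping the local time. This gives
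\[
E\big(\psi(D^n_{\tau_1})-\psi(D^n_{\tau_2})\big)\le E\int_{\tau_1}^{\tau_2}\big(b^n_t\,dt-\one_{\{D^n_t>-\delta\}}\,d\Gamma^c_t\big)
+E\!\!\sum_{\tau_1<t\le\tau_2}\!\!\big(\psi(D^n_t-\Delta\Gamma_t)-\psi(D^n_t)\big).
\]
By Step 2 the left-hand side tends to $0$. Each summand is bounded in absolute value by $|\Delta\Gamma_t|$ and tends to $-(\Delta\Gamma_t\wedge\delta)$. Fatou's lemma and dominated convergence therefore give $EN_{\tau_1}\le EN_{\tau_2}$, where
\[
N_t=\int_0^t\one_{(t_0,\sigma]}(s)\big(\uF(s,Y_s,Z_s)\,ds-d\Gamma^c_s\big)-\sum_{t_0<s\le t\wedge\sigma}(\Delta\Gamma_s\wedge\delta).
\]
Here $N\in\cV^1$, because $-m(s,Y_s)\le\uF(s,Y_s,0)\le F^+(s,Y_s-\delta,0)$. As $N$ is constant outside $[t_0,\sigma]$, it is a submartingale. A predictable submartingale of finite variation is increasing. Hence $\Delta\Gamma\le0$ and $d\Gamma^c\le\uF(t,Y,Z)\,dt$ on $(t_0,\sigma]$, as required.
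\end{proof}

\begin{theorem}\label{exist}
Let $F$ be an extended generator, $\xi\in\LL^p$ and $V\in\cV^p$. A relaxed solution exists if and only if {\rm(GM)} holds. It is then unique, and $Z\in\MM^p$, $\Gamma\in\cV^p$, $m(\cdot,Y)\in\LL^{1,p}$, provided that in the ``only if'' part these three properties are required of the solution.
\end{theorem}

\begin{proof}
Necessity. If a relaxed solution has the three properties, then (GM) holds with $X=Y$.

Sufficiency. Uniqueness and the three properties follow from Propositions \ref{compare} and \ref{apriori}. For $\varphi=F^+$ or $\varphi=F^-$ put
\[
\varphi_{[n]}(t,y,z)=\inf_{y'\in\R}\{\varphi(t,y',z)\wedge n+n|y-y'|\}.
\]
Since $\varphi$ is monotone in $y$, the infimum may be restricted to rational $y'$ with $|y'-y|\le1$. So $\varphi_{[n]}$ is measurable, bounded, Lipschitz in $(y,z)$ and monotone in $y$, and it satisfies (Z) with $g+1$ if $p=1$. As $n\to\infty$, $(F^+)_{[n]}\nearrow\lF^+$ and $(F^-)_{[n]}\nearrow\uF{}^-$. Define
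\[
F_{n,j}=(F^+)_{[n]}-(F^-)_{[j]},\qquad F_n=(F^+)_{[n]}-\uF{}^-.
\]
These are extended generators with parameters $2\lambda,0,2\gamma,\alpha,g+1$. In each difference at most one term is nonzero, so $F_{n,j}^\pm\le F_n^\pm\le F^\pm$. Moreover $F_{n,j}\searrow F_n$ as $j\to\infty$, and $F_n\nearrow\lF^+-\uF{}^-\in[\lF,\uF]$. Hence $F_{n,j}\Rightarrow F_n\Rightarrow F$, and all these generators satisfy (GM).

Proposition \ref{lip} gives a relaxed solution for $(\xi,F_{n,j},V)$, with $d\Gamma^{n,j}=F_{n,j}(t,Y^{n,j},Z^{n,j})\,dt$. By Propositions \ref{apriori} and \ref{compare}, $Y^{n,j}$ decreases in $j$ to a finite limit. Proposition \ref{closure} gives a relaxed solution for $(\xi,F_n,V)$. Its first component increases in $n$, and a second application of Proposition \ref{closure} completes the proof.
\end{proof}

\begin{theorem}\label{stab}
Let $F$ satisfy {\rm(GM)}, $F_n\Rightarrow F$, $\xi_n\to\xi$ a.s. and $\sup_n|\xi_n|\in\LL^p$. Let $(Y^n,Z^n,\Gamma^n)$ and $(Y,Z,\Gamma)$ be the relaxed solutions for $(\xi_n,F_n,V)$ and $(\xi,F,V)$.
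\begin{enumerate}
\item[\rm(i)] Almost surely $Y^n_t\to Y_t$ for all $t$, and $\limsup_n\sup_t|Y^n_t-Y_t|\le\sup_t|\Delta\Gamma_t|$.
\item[\rm(ii)] {\rm(\ref{zconv})} holds for all $q\in[1,2)$ and $r\in I_p$. If $\Gamma$ is continuous, it also holds for $q=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\hat F_n=\sup_{j\ge n}F_j$. Then $\hat F_n\Rightarrow F$. Let $(\hat Y^n,\hat Z^n,\hat\Gamma^n)$ be the relaxed solution for $(\sup_{j\ge n}\xi_j,\hat F_n,V)$. By Propositions \ref{compare} and \ref{closure}, $Y^n\le\hat Y^n$ and $d^n_t:=\hat Y^n_t-Y_t\searrow0$ for all $t$.

If $d^n_{t-}>0$, then $\Delta\hat\Gamma^n_t\le0$ by (\ref{mn}) and Lemma \ref{onesided}. Hence $d^n_{t-}\le d^n_t+|\Delta\Gamma_t|$ for all $t$. This inequality is not affected by the substitution of Remark \ref{reduce}. Fix $\omega$ and $\eps>0$. For each $t$ there is $n$ with $d^n_t<\eps$, and then $d^n<\eps+\sup_s|\Delta\Gamma_s|$ in a neighbourhood of $t$. By compactness and monotonicity, this bound holds on all of $[0,T]$ for large $n$. The mirror argument with infima completes the proof of (i).

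(ii) By (i) and Proposition \ref{closure}, $Z^n\to Z$ in measure. By Proposition \ref{apriori}(ii) and H\"older's inequality, the variables under the expectation in (\ref{zconv}) are uniformly integrable for $q\le2$. So convergence in probability is enough. For $q<2$ it follows from the inequality $x^q\le(x\wedge j)^q+j^{q-2}x^2$ for $x\ge0$. If $\Gamma$ is continuous, then $D^n=Y^n-Y\to0$ uniformly by (i). By It\^o's formula,
\[
\int_0^T|Z^n_t-Z_t|^2dt\le|D^n_T|^2+2(D^n)^*_T\,(|\Gamma^n|_T+|\Gamma|_T)-2\int_0^TD^n_t(Z^n_t-Z_t)\,dB_t,
\]
and the right-hand side tends to $0$ in probability by Proposition \ref{apriori}.
\end{proof}

\section{BSDEs with two reflecting barriers}\label{sec5}

In this section $f$ is real-valued, jointly measurable and satisfies (H2), (H3), and (Z) if $p=1$.

\begin{definition}
A {\em solution} of RBSDE$(\xi,f+dV,L,U)$ is a triple $(Y,Z,R)\in\cD\times M\times\cV$ such that $\int_0^T|f(t,Y_t,Z_t)|\,dt<\infty$ a.s. and (\ref{rbsde}) holds. It is an {\em $\LL^p$ solution} if $(Y,Z,R)\in\DD^p\times\MM^p\times\cV^p$ and $f(\cdot,Y,Z)\in\LL^{1,p}$.
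\end{definition}

If $f(\cdot,0,0)\in\LL^{1,p}$, as in \cite{K}, the last requirement is automatic. To see this, apply Proposition \ref{apriori} with $F=f$, $X=0$ and $V+R$ in place of $V$. If an $\LL^p$ solution exists, then (H8) holds with $X=Y$, by (\ref{rho}).

Whenever (H8) holds we use the following notation. Changing $L,U$ on a null set, we assume that $L\le X\le U$ everywhere, and we put
\begin{equation}\label{defF}
F(t,y,z)=
\begin{cases}
+\infty,&y<L_t,\\
f(t,y,z),&L_t\le y\le U_t,\\
-\infty,&y>U_t.
\end{cases}
\end{equation}
This is an extended generator. Its function $m(t,\cdot)$ is infinite outside $[L_t,U_t]$ and at most $|f(t,\cdot,0)|$ on $[L_t,U_t]$. So (GM) holds. Let $\ell,u$ be the effective barriers of $F$, and $\ell^f,u^f$ those of $f$. We have
\begin{equation}\label{outside}
f^+(t,y,0)\le|f(t,X_t,0)|+\mu|y-X_t|\quad\mbox{for }y\ge X_t.
\end{equation}
Hence $F^+(\cdot,y,0)$ is integrable on an interval if and only if $y\ge L$ a.e. there and $f^+(\cdot,y,0)$ is integrable there. Consequently
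\begin{equation}\label{lu}
\ell=\Ls\vee\ell^f,\qquad u=\Uf\wedge u^f,\qquad \Ls\le\ell\le X_-\le u\le\Uf.
\end{equation}
The case $f=0$ shows that $\Ls,\Uf$ are predictable. Moreover,
\begin{equation}\label{ae}
L\le\Ls\quad\mbox{and}\quad\Uf\le U\quad\mbox{a.e.}
\end{equation}
Indeed, for rational $c$ the set $\{t:\Ls_t<c\}$ is covered by intervals $(t-\eps,t]$ on which $L\le c$ a.e., and countably many of them have the same union.

The condition that replaces (H4) asks for continuity only along admissible semimartingales.
\begin{enumerate}
\item[(H4$'$)] If $S\in\cH^p$, $dS=-dC+H\,dB$ and $m(\cdot,S)\in\LL^{1,p}$, then $f(t,\cdot,H_t)$ is left-continuous at $S_t$ a.e. on $\{S>\Ls\}$ and right-continuous at $S_t$ a.e. on $\{S<\Uf\}$.
\end{enumerate}
Clearly (H4) implies (H4$'$). Under (H8), hypothesis (H5) implies (H5$'$).

\begin{lemma}\label{skor}
Let $Y\in\cD$, $L\le Y\le U$ a.e. and $R\in\cV$. The last line of {\rm(\ref{rbsde})} holds for all $\hat L,\check U$ if and only if
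\begin{equation}\label{sk}
dR\le0\ \mbox{ on }\{Y_->\Ls\},\qquad dR\ge0\ \mbox{ on }\{Y_-<\Uf\}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we consider only $R^+$. Every test process satisfies $\Ls\le\hat L_-\le Y_-$, so (\ref{sk}) is sufficient. Conversely, for rational $t_0$ and $\delta>0$ let
\[
\sigma=\inf\Big\{t>t_0:\int_{t_0}^t\one_{\{Y_s-\delta<L_s\}}\,ds>0\Big\}\wedge T.
\]
Then $Y-\delta\one_{[t_0,\sigma)}$ is a test process, so $dR^+$ does not charge $(t_0,\sigma]$. These intervals cover $\{Y_->\Ls\}$.
\end{proof}

\begin{proposition}\label{link}
Assume {\rm(H8)}.
\begin{enumerate}
\item[\rm(i)] Let $(Y,Z,R)$ be a solution with $Y\in\DD^p$, and $\Gamma=R+\int_0^\cdot f(t,Y_t,Z_t)\,dt$. Then $(Y,Z,\Gamma)$ is the relaxed solution for $(\xi,F,V)$. In particular there is at most one solution with $Y\in\DD^p$.
\item[\rm(ii)] Assume also {\rm(H4$'$)}, and let $(Y,Z,\Gamma)$ be the relaxed solution. Then $L\le Y\le U$ a.e., $f(\cdot,Y,Z)\in\LL^{1,p}$, and $R=\Gamma-\int_0^\cdot f(t,Y_t,Z_t)\,dt$ belongs to $\cV^p$ and satisfies
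\begin{equation}\label{skrel}
dR\le0\ \mbox{ on }\{Y_->\ell\},\qquad dR\ge0\ \mbox{ on }\{Y_-<u\}.
\end{equation}
Equation {\rm(\ref{rbsde})} has an $\LL^p$ solution if and only if
\begin{equation}\label{defect}
\int_0^T\one_{\{\ell_t>\Ls_t\}}\,dR^+_t=\int_0^T\one_{\{u_t<\Uf_t\}}\,dR^-_t=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) follows from Lemma \ref{skor} and (\ref{lu}), since $\lF\le f\le\uF$ between the barriers.

In (ii), Theorem \ref{exist} gives $Y\in\cH^p$ and $m(\cdot,Y)\in\LL^{1,p}$. So $L\le Y\le U$ a.e. By (\ref{ae}) and (H4$'$), $\uF(t,Y,Z)=f(t,Y,Z)$ a.e. on $\{Y>\Ls\}$. On this set $f^-(t,Y,Z)\le m(t,Y)+\rho(t,Y,Z)$. On its complement $Y\le X$ a.e., so
\[
f^-(t,Y,Z)\le|f(t,X,0)|+\mu|Y-X|+\rho(t,Y,Z).
\]
Thus $f^-(\cdot,Y,Z)\in\LL^{1,p}$, and the same holds for $f^+$. Now (\ref{skrel}) is property (c). As $\Ls\le\ell\le Y_-\le u\le\Uf$, condition (\ref{sk}) is then equivalent to (\ref{defect}), and (i) gives the last claim.
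\end{proof}

\begin{theorem}\label{main}
Let $p\ge1$, and let $f$ satisfy {\rm(H2), (H3)}, and {\rm(Z)} if $p=1$. Then {\rm RBSDE}$(\xi,f+dV,L,U)$ has an $\LL^p$ solution for all $\xi\in\LL^p$ and $V\in\cV^p$ if and only if {\rm(H8), (H4$'$)} and {\rm(H5$'$)} hold. The solution is then unique among all solutions with $Y\in\DD^p$.
\end{theorem}

\begin{proof}
We first note that under (H8), condition (H5$'$) holds if and only if $\ell=\Ls$ and $u=\Uf$ up to an evanescent set. Fix $\omega$ and $t$. If $\Ls_t=\Uf_t$, then (H5$'$) is void at $t$ and both equalities follow from (\ref{lu}). Otherwise (H5$'$) at $t$ says exactly that $\ell^f_t\le\Ls_t$ and $u^f_t\ge\Uf_t$.

Sufficiency. By this observation (\ref{defect}) holds trivially, so Proposition \ref{link} gives existence and uniqueness.

Necessity. We have seen that (H8) is necessary. Suppose that (H5$'$) fails, say $\{u<\Uf\}$ is not evanescent. By the section theorem there is a stopping time $\tau$ with values in $(0,T]\cup\{\infty\}$ such that $P(\tau\le T)>0$ and $u_\tau<\Uf_\tau$ on $\{\tau\le T\}$. In particular $u_\tau<\infty$ there. Fix $\xi$, and for $j\ge0$ let $(Y^j,Z^j,\Gamma^j)$ be the relaxed solution with $V_t=j\one_{\{t\ge\tau\}}$. By Proposition \ref{compare}, $Y^j\ge Y^0$. So on $\{\tau\le T\}$,
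\[
\Delta\Gamma^j_\tau=Y^j_{\tau-}-Y^j_\tau-j\le u_\tau-Y^0_\tau-j.
\]
For large $j$ this is negative with positive probability, although $Y^j_{\tau-}\le u_\tau<\Uf_\tau$. By Proposition \ref{link}(i) and Lemma \ref{skor}, equation (\ref{rbsde}) has no $\LL^p$ solution for these data.

It remains to prove (H4$'$). Let $S$ be as in that condition, and let $\vartheta^j_t$ be the point of $[\lF(t,S_t,H_t),\uF(t,S_t,H_t)]$ nearest to $j\in\mathbb N$. Then $|\vartheta^j|\le j+m(\cdot,S)+\rho(\cdot,S,H)$, so $\Gamma=\int_0^\cdot\vartheta^j_t\,dt$ is in $\cV^p$. The triple $(S,H,\Gamma)$ is the relaxed solution for $\xi=S_T$ and $V=C-\Gamma$. Since (\ref{rbsde}) is solvable for these data, $dR=(\vartheta^j-f(t,S,H))\,dt$ satisfies (\ref{sk}). Letting $j\to\infty$ we get $\uF(t,S,H)\le f(t,S,H)$ a.e. on $\{S>\Ls\}$. By (\ref{ae}) and (H3) this is the required left-continuity. Right-continuity is its mirror image.
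\end{proof}

We now fix $\xi$ and $V$.

\begin{definition}
A triple $(S,H,K)\in\DD^p\times\MM^p\times\cV$ is a {\em supersolution} if $\int_0^T|f(t,S_t,H_t)|\,dt<\infty$ a.s.,
\[
dS=-f(t,S,H)\,dt-dV-dK+H\,dB,
\]
$S_T\ge\xi$, $S\ge L$ a.e., and $dK\ge0$ on $\{S_-<\Uf\}$. A {\em subsolution} is defined in the same way, with $S_T\le\xi$, $S\le U$ a.e., and $dK\le0$ on $\{S_->\Ls\}$.
\end{definition}

\begin{theorem}\label{perron}
Let $f$ satisfy {\rm(H2)--(H4)}, and {\rm(Z)} if $p=1$.
\begin{enumerate}
\item[\rm(i)] {\rm RBSDE}$(\xi,f+dV,L,U)$ has an $\LL^p$ solution if and only if {\rm(H8)} holds and there exist a supersolution and a subsolution.
\item[\rm(ii)] Let $\xi_n\to\xi$ a.s. and $\sup_n|\xi_n|\in\LL^p$. If there is an $\LL^p$ solution for each terminal value $\xi_n$, then there is one for $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $\mu=0$, by the substitution of Remark \ref{reduce}.

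(i) Necessity is clear from Lemma \ref{skor}. For sufficiency, let $(Y,Z,R)$ be as in Proposition \ref{link}(ii) and let $(S,H,K)$ be a supersolution. Lemma \ref{onesided} for $f$ gives $\ell^f\le S_-\le u^f$. Also $S_-\ge\Ls$, so $S_-\ge\ell$. On $\{Y_->S_-\}$ we thus have $Y_->\ell$ and $S_-<\Uf$, hence $dR\le0\le dK$. On the same set, a.e.,
\[
f(t,Y,Z)-f(t,S,H)\le\min\{\lambda|Z-H|,\ \rho(t,S,Z)+\rho(t,S,H)\}.
\]
Lemma \ref{maxpr} gives $Y\le S$.

Apply Lemma \ref{tanaka}(ii) to $S-Y$. It shows that $H=Z$ a.e. on $\{S=Y\}$, so the generator terms cancel there, and that $dK\le dR$ on $\{S_-=Y_-\}$. On the set $\{Y_-=u<\Uf\}$ we have $u=u^f\ge S_-\ge Y_-$. So $S_-=Y_-<\Uf$ and $dR\ge dK\ge0$ there. With (\ref{skrel}), this shows that the second integral in (\ref{defect}) vanishes. The subsolution takes care of the first.

(ii) Let $(Y^n,Z^n,R^n)$ be the solutions for $\xi_n$, and $(Y,Z,R)$ the triple of Proposition \ref{link}(ii) for $\xi$. By (\ref{skrel}), $d(R^n-R)\le0$ on $\{Y^n_->Y_-\}$ and $d(R^n-R)\ge0$ on $\{Y^n_-<Y_-\}$. So in Lemma \ref{tanaka}(i) for $Y^n-Y$ we can choose $\eta$ with $-\eta\,d(R^n-R)=d|R^n-R|$. Using (H3) we obtain
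\[
E|R^n-R|_T\le E|\xi_n-\xi|+E\int_0^T|f(t,Y_t,Z^n_t)-f(t,Y_t,Z_t)|\,dt.
\]
This tends to $0$ by Theorem \ref{stab} and (\ref{rho}). Hence (\ref{defect}) passes from $R^n$ to $R$.
\end{proof}

\begin{theorem}\label{penal}
Assume {\rm(H2)--(H4), (H8)}, and {\rm(Z)} if $p=1$. Let $a_n,b_n,k_n$ be positive numbers tending to infinity, and
\[
f_n(t,y,z)=T_{k_n}(f(t,y,z))+a_n(y-L_t)^--b_n(y-U_t)^+.
\]
If {\rm(H5)} holds, the truncation may be omitted. Let $\xi_n\to\xi$ a.s. and $\sup_n|\xi_n|\in\LL^p$. Then the equation
\[
Y^n_t=\xi_n+\int_t^Tf_n(s,Y^n_s,Z^n_s)\,ds+\int_t^TdV_s-\int_t^TZ^n_s\,dB_s
\]
has a unique $\LL^p$ solution. Let $(Y,Z,R)$ be the triple of Proposition {\rm\ref{link}(ii)}, which is the $\LL^p$ solution of {\rm(\ref{rbsde})} whenever one exists. Then a.s.
\[
Y^n_t\to Y_t,\quad t\in[0,T],\qquad\sup_t|Y^n_t-Y_t|\to\sup_t|\Delta R_t|,
\]
and {\rm(\ref{zconv})} holds for all $q\in[1,2)$ and $r\in I_p$. If $R$ is continuous, it also holds for $q=2$.
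\end{theorem}

\begin{proof}
We have $|f_n(\cdot,X,0)|\le|f(\cdot,X,0)|$ and $L^+,U^-\le|X|$. So Theorem \ref{main} applies to $f_n$ with barriers $\mp\infty$, for which (\ref{sk}) forces the reflection term to vanish. The $f_n$ converge pointwise to the generator (\ref{defF}), and (A2) follows from (\ref{outside}) and its mirror image. Thus $f_n\Rightarrow F$ and Theorem \ref{stab} applies. Finally, $Y^n_{t-}-Y_{t-}=Y^n_t-Y_t-\Delta R_t\to-\Delta R_t$, which gives the lower bound for the supremum.
\end{proof}

The schemes of \cite{K} that penalize one barrier and reflect at the other correspond to $a_n=\infty$ or $b_n=\infty$. They also satisfy $f_n\Rightarrow F$, so Theorem \ref{stab} covers them as well.

\section{Examples}\label{sec6}

\begin{example}
Let $L\le0\le U$ and let $\tau$ be a stopping time with values in $(0,T)$. The generator
\[
f(t,y)=-\frac{y}{t-\tau}\one_{\{t>\tau\}}
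\]
violates (H5) on every path. It satisfies (H2)--(H4), (H5$'$) and (H8) with $X=0$, so (\ref{rbsde}) is solvable for all data. For the generator $-y(\tau-t)^{-1}\one_{\{t<\tau\}}$, Theorem \ref{main} shows that (\ref{rbsde}) is solvable for all data if and only if $\Ls_\tau=\Uf_\tau$ a.s.
\end{example}

For a fixed $V$, enlarging $|f|$ can destroy solvability and then restore it. A linear elliptic counterpart of the next result can be found in \cite{OP}.

\begin{proposition}
Let $d=1$, $V=0$, $L=-\infty$, $U=+\infty$, $a>0$, $b>1$ and
\[
f(t,y)=-\one_{\{B_t\neq0\}}(|B_t|\wedge1)^{-a}|y|^{b-1}y.
\]
An $\LL^p$ solution exists for every $\xi\in\LL^p$ if and only if $a<1$ or $a\ge b+1$. If $1\le a<b+1$, there is none for $\xi=1$.
\end{proposition}

\begin{proof}
Hypotheses (H2)--(H4) and (Z) hold, and (H8) holds with $X=0$. If $a<1$, then (H5) holds and Theorem \ref{main} applies.

Let $a\ge b+1$. For $x\in(0,\frac12]$ put
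\[
w(x)=x^{(a-2)/(b-1)}\ \mbox{ if }a>b+1,\qquad w(x)=x|\log x|^{-1/(b-1)}\ \mbox{ if }a=b+1,
\]
and let $w(0)=0$. Differentiating, we find that $w'(0+)=0$, $w'>0$, and $0\le w''\le cx^{-a}w^b$ for some constant $c$. Also $x^{-a}w^b$ is integrable on $(0,\frac12]$. Put $v(x)=w(|x|\wedge\frac12)$. The measure $v''$ has no atom at $0$, and its atoms at $\pm\frac12$ are negative. By the It\^o--Tanaka and occupation formulas, if $n^{b-1}\ge c/2$ and $|\xi_n|\le nv(B_T)$, then $nv(B)$ is a supersolution and $-nv(B)$ is a subsolution for the terminal value $\xi_n$. Given $\xi\in\LL^p$, let $\xi_n$ be its truncation at the level $nv(B_T)$. Since $v(B_T)>0$ a.s., Theorem \ref{perron} gives a solution for $\xi$.

Let $1\le a<b+1$, and suppose that $(Y,Z,0)$ is an $\LL^p$ solution for $\xi=1$. Put $\beta=b-a+2>1$. Choose a nondecreasing function $w$, of class $C^2$ on $(0,\infty)$, with $w(x)=x+x^\beta$ on $[0,1]$ and $w=3$ on $[2,\infty)$. On $(0,1]$ we have $w''=\beta(\beta-1)x^{b-a}$ and $x^{-a}w^b\le2^bx^{b-a}$. So for small $\eps\in(0,\frac13)$ and large $c$,
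\[
cw+\tfrac12w''\ge\eps^{b-1}(x\wedge1)^{-a}w^b\quad\mbox{on }(0,\infty).
\]
Let $\eps_t=\eps e^{c(t-T)}$ and $S_t=\eps_tw(|B_t|)$, and let $\Lambda$ be the local time of $B$ at $0$. Then $d(S-Y)=-dA+H\,dB$ for some $H\in M$, where
\[
dA=-\eps_t\big(cw+\tfrac12w''\big)(|B_t|)\,dt-f(t,Y_t)\,dt-\eps_t\,d\Lambda_t\le\big(f(t,S_t)-f(t,Y_t)\big)\,dt.
\]
As $S_T\le1$, Lemma \ref{maxpr} gives $0\le S\le Y$.

Since $a\ge1$, the occupation formula and the continuity of Brownian local times give $\int_J|B_t|^{-a}dt=\infty$ for every interval $J$ charged by $d\Lambda$. The process $Y$ is continuous and $f(\cdot,Y)$ is integrable, so $Y=S=0$ on the support of $d\Lambda$. By Lemma \ref{tanaka}(ii) for $Y-S$, $dA\ge0$ on $\{Y=S\}$. But the singular part of $dA$ is $-\eps_t\,d\Lambda_t$, which is nonzero and carried by this set. This is a contradiction.
\end{proof}

The last example shows that the restriction $q<2$ in Theorem \ref{penal} cannot be removed, even for $f=0$ and bounded c\`adl\`ag barriers. It is a Brownian instance of the failure of strong convergence of approximate Laplacians, first observed in \cite{DD}.

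\begin{example}
Let $d=1$, $f=0$, $V=0$, $\tau=\inf\{t\ge0:B_t=-1\}$, $L_t=\one_{\{t<\tau\}}$, $U=1$ and $\xi=L_T$. The solution is $Y=L$, $Z=0$, $R=1-L$. Take $a_n=b_n=n$ and put
\[
e^n_t=\exp\big(-\sqrt{2n}\,(1+B_{t\wedge\tau})\big).
\]
By It\^o's formula, $Y^n=1-e^n$ and $Z^n_t=\sqrt{2n}\,e^n_t\one_{\{t<\tau\}}$ solve the penalized equation with $\xi_n=1-e^n_T\nearrow\xi$. The drift of $(e^n)^2$ is $2|Z^n|^2$, so
\[
E\int_0^T|Z^n_t-Z_t|^2dt=\tfrac12\big(E(e^n_T)^2-(e^n_0)^2\big)\to\tfrac12P(\tau\le T)>0.
\]
The limit is the same if $\xi_n$ is replaced by $\xi$. Indeed, by It\^o's formula and monotonicity of the penalty, the corresponding process $\tilde Z^n$ satisfies $E\int_0^T|\tilde Z^n_t-Z^n_t|^2dt\le E|\xi-\xi_n|^2$. By Proposition \ref{apriori}(ii) with $p=2$, in both cases the integrals are uniformly integrable, so they do not tend to $0$ in probability. Hence (\ref{zconv}) fails for $q=2$ and every $r>0$.
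\end{example}

\end{document}
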